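\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
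\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal convergence rate for the stationary KPZ equation]{Exact density and optimal convergence rate for the stationary KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the height of the stationary KPZ equation at time $T$ approaches the Baik--Rains distribution at the exact rate $1/T$. The bound holds in total variation and for the relative error of all upper tail probabilities, large deviations included, uniformly in the position and the drift. The density has an asymptotic expansion to all orders in $T^{-1/3}$, whose first two corrections vanish. As a consequence, the two-point function of the stochastic Burgers equation converges uniformly to the Pr\"ahofer--Spohn scaling function, with error $O(1/T)$.

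The proofs rest on a convergent contour integral series for the density of the height. We derive it from the Fredholm determinant of Borodin, Corwin, Ferrari and Vet\H{o}, and it is valid for two-sided Brownian initial data with any two drifts, at every time and position.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The equation of Kardar, Parisi and Zhang~\cite{KPZ86},
\[
\partial_T\cH(T,X)=\tfrac12\partial_X^2\cH(T,X)+\tfrac12\big(\partial_X\cH(T,X)\big)^2+\xi(T,X),
\]
describes an interface driven by space-time white noise $\xi$. We work with the Cole--Hopf solution $\cH=\ln\cZ$, where $\cZ$ solves the stochastic heat equation (SHE) $\partial_T\cZ=\frac12\partial_X^2\cZ+\cZ\xi$. If $\cH(0,\cdot)$ is a two-sided standard Brownian motion, then so is $\cH(T,\cdot)-\cH(T,0)$ for every $T$~\cite{BG97}. This is the stationary solution. Its slope solves the stochastic Burgers equation, and the space-time covariance of the slope is the two-point function
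\begin{equation}\label{defS}
\cS(T,X)=\tfrac12\partial_X^2\Var\cH(T,X).
\end{equation}

Bal\'azs, Quastel and Sepp\"al\"ainen~\cite{BQS11} proved that $\Var\cH(T,0)$ is of order $T^{2/3}$. Borodin, Corwin, Ferrari and Vet\H{o}~\cite{BCFV15} then computed a Bessel transform of the law of $\cH(T,X)$, for initial drift $b$ satisfying $|b+X/T|<1/4$. They recovered the law by a double inverse Mellin transform, and showed that it converges weakly, after rescaling, to the Baik--Rains distribution $F_\tau$ of~\cite{BR00}.

This paper removes the restriction on the parameters, carries out the inversion, and determines the rate of convergence. Throughout,
\[
\sigma=(2/T)^{1/3}.
\]
The next two statements are special cases of Theorems~\ref{ThmDensity}, \ref{ThmRate} and~\ref{ThmTwoPoint}.

\begin{theorem}\label{ThmIntro}
Let $\cH$ be the stationary solution and $\chi=\sigma\big(\cH(T,0)+T/24\big)$. For every $T>0$, the density of $\chi/\sigma$ is the entire function $\bp_{0,0}$ of Definition~\ref{DefDensity}. There is a constant $C$ such that, for all large $T$,
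\[
\sup_{r\in\R}\left|\frac{\PP(\chi>r)}{1-F_0(r)}-1\right|\le\frac CT .
\]
The order $1/T$ is optimal. Indeed, uniformly in $r$,
\[
\PP(\chi\le r)=F_0(r)+\frac{4\zeta(3)}{3T}\big(F_0'''(r)-rF_0'(r)\big)+O(T^{-4/3}),
\]
where $\zeta$ is the Riemann zeta function, and the coefficient of $1/T$ is not identically zero.
\end{theorem}

\begin{theorem}\label{ThmIntroTwoPoint}
Let $g(\tau)$ be the variance of $F_\tau$ and let $f=g''/4$ be the scaling function of Pr\"ahofer and Spohn~\cite{PS04}. For all large $T$,
\[
\sup_{\tau\in\R}\left|\frac{2}{\sigma^2}\,\cS\Big(T,\frac{2\tau}{\sigma^2}\Big)-f(\tau)\right|\le\frac CT .
\]
\end{theorem}

The closest earlier results fall into four groups.
\begin{enumerate}
\item \emph{Exact formulas.} Before~\cite{BCFV15}, Imamura and Sasamoto~\cite{IS13} found a formula by the non-rigorous replica method. They later approached it through the O'Connell--Yor polymer~\cite{IS17}. Their formula places no restriction on $X$, and involves the operator $1/\Gamma(1+\sigma\partial_r)$, defined by its Taylor series. Remark~\ref{RemCredit} explains what we take from these works.
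\item \emph{Convergence and corrections.} Corwin and Ghosal~\cite{CG20} added convergence of moments to the limit theorem of~\cite{BCFV15}, and~\cite{QS23,Vir20} address convergence to the KPZ fixed point. To our knowledge, no rate of convergence had been proved for the stationary KPZ equation. For narrow wedge data the first correction is a shift of order $T^{-1/3}$~\cite{SS10}. Further finite time corrections are discussed in~\cite{FF11,LD20}.
\item \emph{The upper tail.} Bounds $e^{-c_1r^{3/2}}\le\PP(\,\cdot>r)\le e^{-c_2r^{3/2}}$ for the rescaled height appear in~\cite{CG20}. Ghosal and Lin~\cite{GL20} found the large deviation rate function, that is, the asymptotics of the logarithm of the probability. We obtain the asymptotics of the probability itself.
\item \emph{The two-point function.} Its scaling exponent was established in~\cite{BQS11}. Weak convergence to $f$ is known for TASEP~\cite{BFP14}, and for ASEP and the stochastic six vertex model~\cite{LS23}. For the KPZ equation, $\cS(T,\cdot)$ is the annealed endpoint density of the stationary continuum polymer~\cite{GK23,LP22}. Theorem~\ref{ThmIntroTwoPoint} is therefore also a local limit theorem for that endpoint, as anticipated in~\cite{LP22}.
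\end{enumerate}

\subsection{Outline}
The first half of the argument produces the formula for the density. The second half shows that the rescaled density is a smooth function of $\sigma$ up to and including $\sigma=0$.

\smallskip\noindent\textbf{Section~\ref{SectResults}:} We state the results for general parameters and list the published results on which they depend.

\smallskip\noindent\textbf{Section~\ref{SectDensity}:} Two contour shifts make the Fredholm series of~\cite{BCFV15} telescope. The remaining series has no singularity when the two drifts coincide, and it can be inverted term by term.

\smallskip\noindent\textbf{Section~\ref{SectEstimates}:} We bound all derivatives of the rescaled density. In the lower tail we interpolate between a crude bound on the series and a probabilistic estimate. In the upper tail, the zeros created by the inversion allow us to reach the saddle point however far away it is.

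\smallskip\noindent\textbf{Section~\ref{SectAsymptotics}:} We apply Taylor's theorem in $\sigma$, compute the coefficients, and prove optimality.

\section{Model and main results}\label{SectResults}

Infinite contours are oriented upwards and circles counterclockwise. \emph{Every complex integration includes the factor $1/(2\pi\I)$.} The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Two-sided Brownian initial data with arbitrary drifts}

Let $B$ be a two-sided Brownian motion independent of $\xi$, with $B(0)=0$, $\EE B(X)=bX$ for $X>0$ and $\EE B(X)=\beta X$ for $X<0$. Let $\cZ_{b,\beta}$ solve the SHE with initial data $e^B$, and set
\[
h_{b,\beta}(T,X)=\ln\cZ_{b,\beta}(T,X)+\frac{X^2}{2T}+\frac T{24}.
\]

\begin{definition}\label{DefDensity}
For finite families $z=(z_i)$ and $w=(w_j)$, let $P=\sum_jw_j-\sum_iz_i$ and
\[
\Delta(z;w)=\frac{\prod_{i<j}\rho(z_i-z_j)\prod_{i<j}\rho(w_i-w_j)}{\prod_{i,j}\rho(z_i-w_j)},\qquad
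\rho(u)=\frac{u\sin\pi u}{\pi}=\frac{-1}{\Gamma(u)\Gamma(-u)} .
\]
Two contours $\cC_w=\{\phi(y)+\I y\}_{y\in\R}$ and $\cC_z=\{\psi(y)+\I y\}_{y\in\R}$ are \emph{admissible} for $b,\beta\in\R$ if $\phi,\psi$ are continuous, piecewise linear, constant outside a compact set, and
\[
\phi<\psi<\phi+1,\qquad \phi(\pm\infty)<0<\psi(\pm\infty),\qquad \phi(0)>\max(b,\beta).
\]
With such contours and $E(u)=e^{Tu^3/6-xu}/\big(\Gamma(u-b)\Gamma(u-\beta)\big)$, define
\begin{equation}\label{defp}
\bp_{b,\beta}(x)=e^{T\beta^3/6-\beta x}\sum_{n=0}^\infty\frac{(-1)^n}{n!\,(n+1)!}\int_{\cC_w^{n+1}}\!\!\dd w\int_{\cC_z^n}\!\dd z\,
\frac{\Delta(z;w)}{\Gamma(P-b)\Gamma(P-\beta)}\frac{\prod_{i=1}^nE(z_i)}{\prod_{j=0}^nE(w_j)} .
\end{equation}
\end{definition}

\begin{theorem}\label{ThmDensity}
The series \eqref{defp} converges absolutely, is independent of the admissible contours, and is entire in $x$. For all $T>0$ and all $X,b,\beta\in\R$, the random variable $h_{b,\beta}(T,X)$ has density $\bp_{b+X/T,\beta+X/T}$.
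\end{theorem}

One formula thus covers the rarefaction case $b<\beta$, the stationary case $b=\beta$ and the shock case $b>\beta$. The sum in \eqref{defp} is symmetric in the drifts, which gives the following.

\begin{corollary}\label{CorSwap}
For all real $b,\beta,x$, we have $e^{\beta x-T\beta^3/6}\,\bp_{b,\beta}(x)=e^{bx-Tb^3/6}\,\bp_{\beta,b}(x)$.
\end{corollary}

\begin{remark}\label{RemCredit}
That the inversion amounts to dividing a Mellin transform by two Gamma functions is known from~\cite{IS13,BCFV15,IS17}. Analytic continuation in the drifts was used in~\cite{FS06,IS13,BCFV15}. What we add is the resummation in Proposition~\ref{PropTelescope} and the termwise inversion. Corollary~\ref{CorSwap} is a fluctuation relation of the kind found in~\cite{DG09} for symmetric exclusion. Its consequence $\EE\, e^{(\beta-b)h_{b,\beta}(T,0)}=e^{T(\beta^3-b^3)/6}$ is the continuum form of an identity of Rains~\cite{Rai00}; see also~\cite{EJS20}.
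\end{remark}

\subsection{Stationary initial data}

For $b,X\in\R$ put
\[
\tau=\frac{b+X/T}{\sigma},\qquad
\chi=\sigma h_{b,b}(T,X)-\tau^2=\sigma\Big(\ln\cZ_{b,b}(T,X)+\frac T{24}-bX-\frac{b^2T}2\Big).
\]
By Theorem~\ref{ThmDensity}, the density of $\chi$ depends only on $\sigma$ and $\tau$. We denote it by $p(\sigma,\tau,r)$. Reflection of space shows that it is even in $\tau$. We normalize $F_\tau$ as in~\cite[Definition~2.16]{BCFV15} and write
\[
\omega_\sigma(\lambda)=\min(\lambda^{3/2},\lambda/\sigma),\qquad \mathcal E=1+r\partial_r+2\tau\partial_\tau .
\]

\begin{theorem}\label{ThmExpansion}
There are $T_0,c>0$ and smooth functions $p_k(\tau,r)$, $k\ge0$, such that for all integers $m\ge1$ and $i,j\ge0$, all $T\ge T_0$ and all $\tau,r\in\R$,
\begin{equation}\label{expansion}
\Big|\partial_\tau^i\partial_r^j\Big(p(\sigma,\tau,r)-\sum_{k=0}^{m-1}\sigma^kp_k(\tau,r)\Big)\Big|\le C_{m,i,j}\,\sigma^m e^{-c\,\omega_\sigma(|r|+\tau^2)} .
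\end{equation}
The first coefficients are $p_0=\partial_rF_\tau$, $p_1=p_2=0$, and
\begin{equation}\label{p3p4}
p_3=\frac{2\zeta(3)}3\big(\partial_r^3-\mathcal E\big)p_0,\qquad
p_4=\frac{\zeta(4)}2\big(4\partial_r\mathcal E-3\partial_\tau^2-\partial_r^4\big)p_0 .
\end{equation}
\end{theorem}

Corrections given by linear differential operators acting on the limit law also occur in Bornemann's expansions around the Tracy--Widom distribution~\cite{Bor24}.

\begin{theorem}\label{ThmRate}
There is a constant $C$ such that, for all $T\ge T_0$ and all $b,X\in\R$,
\begin{equation}\label{rate}
d_{\rm TV}(\chi,F_\tau)\le\frac CT,\qquad
\sup_{r\in\R}\left|\frac{\PP(\chi>r)}{1-F_\tau(r)}-1\right|\le\frac CT .
\end{equation}
For every fixed $\tau$, both quantities are of exact order $1/T$, and
\[
\lim_{T\to\infty}T\,d_{\rm TV}(\chi,F_\tau)=\int_\R|p_3(\tau,r)|\,\dd r>0 .
\]
Moreover, for the stationary solution with zero drift and every $y>0$, as $T\to\infty$,
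\begin{equation}\label{LDP}
\PP\Big(\cH(T,0)+\frac T{24}>yT\Big)\sim\big(\sqrt2\,\pi y^{3/2}T\big)^{-1/2}\exp\Big(-\frac{2\sqrt2}3y^{3/2}T\Big).
\end{equation}
\end{theorem}

In the lower tail we claim only the absolute bound \eqref{expansion}, and no relative one.

\begin{theorem}\label{ThmTwoPoint}
Let $b=0$, so that $\tau=\sigma^2X/2$, and let $g,f$ be as in Theorem~\ref{ThmIntroTwoPoint}. For $T\ge T_0$ the function $\cS(T,\cdot)$ is smooth and, uniformly in $X\in\R$,
\begin{align*}
\sigma^2\Var\cH(T,X)&=g+\tfrac43\zeta(3)\sigma^3(g-\tau g')-\tfrac32\zeta(4)\sigma^4g''+O\big(\sigma^5e^{-c\,\omega_\sigma(\tau^2)}\big),\\
2\sigma^{-2}\cS(T,X)&=f-\tfrac43\zeta(3)\sigma^3(\tau f)'-\tfrac32\zeta(4)\sigma^4f''+O\big(\sigma^5e^{-c\,\omega_\sigma(\tau^2)}\big).
\end{align*}
If only the leading terms are kept, the errors are $O\big(\sigma^3e^{-c\,\omega_\sigma(\tau^2)}\big)$.
\end{theorem}

\subsection{Results taken from the literature}

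We use the standard facts that the SHE is linear, preserves positivity, and has the solution of the heat equation as its mean. We also use the invariance of Brownian motion~\cite{BG97}, the fact that $F_0$ has mean zero~\cite{BR00}, and the following three results.

\begin{theorem}[{\cite[Theorem~2.9]{BCFV15}}]\label{InputFormula}
Let $-\frac14<b<0<\beta<\frac14$, $\nu=\beta-b$ and $h=h_{b-X/T,\beta-X/T}(T,X)$. For $x\in\R$,
\begin{equation}\label{BCFV}
\EE\int_0^\infty v^{\nu-1}\exp\big(-v-e^{h-x}/v\big)\,\dd v=\Gamma(\nu)\det(1-K)_{L^2(\R_+)},
\end{equation}
where the determinant stands for its Fredholm series, and
\[
K(t,t')=\int_{\frac b2+\I\R}\!\dd w\int_{\frac\beta2+\I\R}\!\dd z\,\frac{\pi e^{wt-zt'}}{\sin\pi(z-w)}\frac{\widetilde E(z)}{\widetilde E(w)},\qquad
\widetilde E(u)=e^{Tu^3/6-xu}\frac{\Gamma(\beta-u)}{\Gamma(u-b)} .
\]
\end{theorem}

To obtain this form, put $S=e^{-x}$ in~\cite{BCFV15}, rescale the variables of the kernel by $\sigma$, and use $2y^{\nu/2}\mathrm K_{-\nu}(2\sqrt y)=\int_0^\infty v^{\nu-1}e^{-v-y/v}\dd v$.

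\begin{theorem}[{\cite[Theorem~2.17]{BCFV15}}]\label{InputLimit}
For $b=0$ and fixed $\tau$, the law of $\chi$ converges weakly to $F_\tau$ as $T\to\infty$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.13]{CG20}}]\label{InputTail}
There are $c_0,C>0$ such that $\PP\big(\sigma h_{0,0}(T,0)\le-x\big)\le Ce^{-c_0x^{5/2}}$ for all $T\ge2$ and $x\ge0$.
\end{theorem}

The bound in~\cite{CG20} is finer, and is stated for the smaller variable $\sigma\big(h_{0,0}(T,0)-\frac23\ln T\big)$.

\section{The density for arbitrary drifts -- Proof of Theorem~\ref{ThmDensity}}\label{SectDensity}

\subsection{Convergence of the series}\label{SectConv}

Cauchy's determinant formula
\begin{equation}\label{Cauchy}
\det\Big[\frac1{\mathsf s(z_i-w_j)}\Big]=\frac{\prod_{i<j}\mathsf s(z_i-z_j)\prod_{i<j}\mathsf s(w_j-w_i)}{\prod_{i,j}\mathsf s(z_i-w_j)}
\end{equation}
holds for $\mathsf s(u)=u$ and for $\mathsf s(u)=\sin(\pi u)/\pi$. For the families $z_1,\dots,z_n$ and $w_0,\dots,w_n$, the right-hand side of \eqref{Cauchy} equals, in these two cases,
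\begin{equation}\label{defD}
D(z;w)=\det\begin{bmatrix}1\\ (z_i-w_j)^{-1}\end{bmatrix}\qquad\text{and}\qquad
\det\begin{bmatrix}1\\ \pi\cot\pi(z_i-w_j)\end{bmatrix}.
\end{equation}
These matrices have columns $j=0,\dots,n$, a top row of ones, and further rows $i=1,\dots,n$. For the first identity, add a variable $z_0$ and send it to $\infty$. For the second, send $z_0$ to $\I\infty$, which leaves the top row $e^{-\I\pi w_j}$ on the left and the factor $e^{-\I\pi P}$ on the right. Then multiply column $j$ by $e^{\I\pi w_j}$ and row $i\ge1$ by $e^{-\I\pi z_i}$, and use $e^{-\I\pi u}/\sin\pi u=\cot\pi u-\I$.

The product of the two determinants in \eqref{defD} is $\Delta$. Expanding the second one and using the antisymmetry of $D$, we see that against a function symmetric in $w$ we may replace
\begin{equation}\label{cotform}
\frac{\Delta(z;w)}{(n+1)!}\qquad\text{by}\qquad D(z;w)\prod_{i=1}^n\pi\cot\pi(z_i-w_i).
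\end{equation}

We use the following notation in all estimates. Let $N=n+1$, let $y\in\R^{2n+1}$ be the vector of imaginary parts of the $z_i$ and $w_j$, and let $\|y\|$ be its Euclidean norm. Given a bound $L\ge1$ on the moduli of the real parts, put
\begin{equation}\label{defSigma}
\Sigma=NL+\sum_k|y_k|,\qquad \Theta=N^{5/3}+\|y\|^2 .
\end{equation}
Then $|P|\le2\Sigma$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{SigmaTheta}
\Sigma\le NL+\sqrt2\,\Theta^{4/5}.
\end{equation}
By Stirling's formula and the reflection formula,
\begin{equation}\label{Gammabound}
|\Gamma(u)|^{\pm1}\le e^{C(1+|u|)\ln(2+|u|)} .
\end{equation}
For the exponent $-1$ this holds everywhere. For the exponent $+1$ it holds when $u$ is bounded away from the poles.

Make the replacement \eqref{cotform} in \eqref{defp}. On admissible contours the cotangents are bounded, and the cubic exponentials are at most $C^Ne^{-2\eta\|y\|^2}$ for some $\eta>0$. The Gamma functions and $e^{xP}$ are together at most $e^{C\Sigma\ln(2+\Sigma)}$. By Lemma~\ref{LemDet},
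\begin{equation}\label{integrandbound}
|\text{$n$-th integrand}|\le Ce^{-c\Theta}.
\end{equation}
This is uniform for $x$ in compact subsets of $\CC$ and for $(b,\beta)$ in a small complex neighbourhood of a given real point. It remains true without the factor $1/(\Gamma(P-b)\Gamma(P-\beta))$.

Hence \eqref{defp} converges absolutely and is entire in $x$. The admissible pairs $(\phi,\psi)$ form a convex set. Moving along a segment in small steps, one variable at a time, Cauchy's theorem shows that no term depends on the pair. Consequently $\bp_{b,\beta}(x)$ is real analytic in $(b,\beta)\in\R^2$, locally uniformly in $x$.

\subsection{Resummation of the Fredholm series}

\begin{proposition}\label{PropTelescope}
In the setting of Theorem~\ref{InputFormula}, $\Gamma(\nu)\det(1-K)$ equals the right-hand side of \eqref{defp} with the factor $1/(\Gamma(P-b)\Gamma(P-\beta))$ omitted.
\end{proposition}

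\begin{proof}
Let $\cL=\frac b2+\I\R$. In the $n$-th term of the Fredholm series, integration over $\R_+^n$ produces $\det[1/(z_i-w_j)]$. Symmetrizing in $w$ and using \eqref{Cauchy}, we get
\begin{equation}\label{Fredseries}
\det(1-K)=\sum_{n\ge0}\frac{(-1)^n}{n!^2}\int_{\cL^n}\dd w\int_{(\frac\beta2+\I\R)^n}\dd z\,\Delta(z;w)\prod_{i=1}^n\frac{\widetilde E(z_i)}{\widetilde E(w_i)} .
\end{equation}
Take the admissible pair $\psi=\frac12$, $\phi(y)=\max(\frac13-|y|,\frac b2)$, and write
\[
I_{m,n}[F;\cC]=\frac1{m!\,n!}\int_{\cC^n}\dd w\int_{\cC_z^m}\dd z\,\Delta(z;w)\frac{\prod_iF(z_i)}{\prod_jF(w_j)},\qquad A_n=I_{n,n}[\widetilde E;\cL].
\]
Let $\kappa=e^{T\beta^3/6-x\beta}/\Gamma(\nu)$. At $\beta$, the function $\widetilde E$ has residue $-\kappa$ and $1/E$ has residue $1/\kappa$. Moreover,
\begin{equation}\label{EtildeE}
\widetilde E(u)\rho(u-\beta)=-E(u).
\end{equation}

Move the $z$ contours in \eqref{Fredseries} to $\cC_z$. The only pole crossed is $\beta$. Once one variable is placed there, the factors $\rho(z_i-\beta)$ remove this pole for the others, and \eqref{EtildeE} applies to each of the $2n-1$ remaining variables. For $n\ge1$, the $n$-th term of \eqref{Fredseries} is therefore
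\[
(-1)^n\big(A_n-\kappa I_{n-1,n}[E;\cL]\big).
\]
Next, move the $w$ contours of $I_{n-1,n}$ from $\cL$ to $\cC_w$. Again only $\beta$ is crossed, and at most one variable is placed there. Now \eqref{EtildeE} applies to $2n-2$ variables, so
\[
I_{n-1,n}[E;\cL]=I_{n-1,n}[E;\cC_w]-\kappa^{-1}A_{n-1}.
\]
The $n$-th term is thus $(-1)^n\big(A_n+A_{n-1}-\kappa I_{n-1,n}[E;\cC_w]\big)$, and the zeroth is $A_0=1$. Undoing the symmetrization and applying Hadamard's inequality gives $|A_n|\le C^nn^{n/2}/n!\to0$. The $A_n$ cancel in the sum, and $\det(1-K)=\kappa\sum_{n\ge0}(-1)^nI_{n,n+1}[E;\cC_w]$.
\end{proof}

\subsection{Inversion}

We remain in the setting of Theorem~\ref{InputFormula}. In the series of Proposition~\ref{PropTelescope}, the variable $x$ enters only through $e^{(P-\beta)x}$. Write this series in the form \eqref{cotform} and push everything else forward under the map $P$. We obtain a complex measure $\fm$ on $\CC$ such that, with $S=e^{-x}$,
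\[
\Gamma(\nu)\det(1-K)=\int S^{\beta-P}\,\fm(\dd P),\qquad
\bp_{b,\beta}(x)=\int\frac{e^{(P-\beta)x}\,\fm(\dd P)}{\Gamma(P-b)\Gamma(P-\beta)} .
\]
By \eqref{SigmaTheta}, $|P|^{6/5}\le C\Theta^{24/25}$. So \eqref{integrandbound} gives $\int e^{A|P|^{6/5}}|\fm|(\dd P)<\infty$ for every $A$. By \eqref{Gammabound}, the measure $\fm(\dd P)/\Gamma(P-b)$ has the same property.

The substitution $v=St$ turns \eqref{BCFV} into
\[
\int_0^\infty e^{-St}\,t^{\nu-1}\,\EE\big[\exp(-e^h/t)\big]\dd t=\int S^{-(P-b)}\,\fm(\dd P).
\]
Lemma~\ref{LemLaplace} and continuity give $t^{\nu-1}\EE\exp(-e^h/t)=\int t^{P-b-1}\fm(\dd P)/\Gamma(P-b)$ for all $t>0$. Putting $t=1/S$, this reads
\[
\EE\exp(-Se^h)=\int S^{-(P-\beta)}\frac{\fm(\dd P)}{\Gamma(P-b)} .
\]
By Lemma~\ref{LemLaplace} again, $e^h$ has density $t^{-1}\bp_{b,\beta}(\ln t)$. For fixed $T$ and $X$, this proves Theorem~\ref{ThmDensity} on a nonempty open set of drifts.

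\subsection{Continuation in the drifts}

Fix $F\in C_c^\infty(\R)$. By Section~\ref{SectConv}, $\int F\,\bp_{b+X/T,\beta+X/T}$ is real analytic in $(b,\beta)\in\R^2$. It remains to prove the same for $\EE F(h_{b,\beta}(T,X))$. We write this as $\EE\widetilde F(\cZ_{b,\beta}(T,X))$, where $\widetilde F$ is bounded and Lipschitz on $[0,\infty)$ and vanishes at $0$.

Let $Z_j$ be the solution at $(T,X)$ with initial data $e^B\mathbf 1_{[-j,j]}$. Then $Z_0=0$, and for any drifts $Z_j\uparrow\cZ_{b,\beta}(T,X)$. Denote by $\EE_0$ the expectation with zero drifts. Since $Z_j$ depends on $B$ only through its restriction to $[-j,j]$, the Cameron--Martin formula gives
\begin{equation}\label{CM}
\EE\widetilde F(\cZ_{b,\beta}(T,X))=\sum_{j\ge1}\EE_0\Big[\big(\widetilde F(Z_j)-\widetilde F(Z_{j-1})\big)e^{bB(j)-\beta B(-j)-j(b^2+\beta^2)/2}\Big].
\end{equation}
For complex $b,\beta$ the exponential has $L^2$ norm $e^{j(|b|^2+|\beta|^2)/2}$. On the other hand,
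\[
\EE_0\big|\widetilde F(Z_j)-\widetilde F(Z_{j-1})\big|^2\le C\,\EE_0[Z_j-Z_{j-1}]=C\int_{j-1<|t|\le j}\frac{e^{-(X-t)^2/(2T)+|t|/2}}{\sqrt{2\pi T}}\dd t\le Ce^{-cj^2}.
\]
Thus \eqref{CM} is a locally uniformly convergent series of entire functions of $(b,\beta)$. The identity theorem completes the proof of Theorem~\ref{ThmDensity}.\qed

\section{Uniform estimates for the stationary density}\label{SectEstimates}

\subsection{The rescaled formula}

Let $q(\sigma,\tau,s)$ be the density of $\chi+\tau^2$ at $s$, so that
\[
p(\sigma,\tau,r)=q(\sigma,\tau,s),\qquad s=r+\tau^2 .
\]
In this section $\partial^\alpha$ denotes a partial derivative in $(\sigma,\tau,s)$. \emph{Only constants written $C_\alpha$ may depend on $\alpha$.} We write $s_\pm=\max(\pm s,0)$ and
\[
\varphi(u)=\frac{u^3}3-su,\qquad \Phi=\sum_{i=1}^n\varphi(z_i)-\sum_{j=0}^n\varphi(w_j).
\]
Put $b=\beta=\sigma\tau$ and $x=s/\sigma$ in \eqref{defp}, use \eqref{cotform}, and rescale all integration variables by $\sigma$. This gives
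\begin{equation}\label{qseries}
q=e^{\varphi(\tau)}\sum_{n\ge0}\frac{(-1)^n}{n!}J_n,\qquad J_n=\int\dd w\int\dd z\,D\,G\,e^{\Phi},
\end{equation}
where
\begin{equation}\label{defG}
G=\frac{\Gamma(\sigma(w_0-\tau))^2}{\Gamma(\sigma(P-\tau))^2}\prod_{i=1}^n\sigma\pi\cot\big(\sigma\pi(z_i-w_i)\big)\frac{\Gamma(\sigma(w_i-\tau))^2}{\Gamma(\sigma(z_i-\tau))^2} .
\end{equation}
The numerator and the denominator contain equally many Gamma functions. We may therefore replace each $\Gamma(\sigma u)$ by $\Gamma(1+\sigma u)/u$, which shows that $G$ is analytic at $\sigma=0$. Note that $J_0=\Ai(s)$ for every $\sigma$.

For $0\le\sigma\le\frac18$ and $\tau\le1$ we take
\begin{equation}\label{basecontours}
w_j\in\cW=\{\max(2-|t|,-1)+\I t\}_{t\in\R},\qquad z_i\in3+\I\R .
\end{equation}
For $\sigma>0$, these become admissible after multiplication by $\sigma$. For $\sigma=0$ we take \eqref{qseries} as the definition of $q$.

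\begin{lemma}\label{LemIntegrand}
Let $0\le\sigma\le\frac18$ and let $\tau,s$ be real. Suppose that the $w_j$ lie in three vertical strips of width $3$ and that, for all $i,j$,
\begin{equation}\label{regular}
|z_i-w_j|\ge1,\quad|w_j-\tau|\ge\tfrac12,\quad\sigma\Re(w_j-\tau)\ge-\tfrac14,\quad\dist(z_i-w_i,\sigma^{-1}\Z)\ge1,
\end{equation}
where $\sigma^{-1}\Z=\{0\}$ if $\sigma=0$. Let $L\ge1$ bound $|\tau|$, $|\Re z_i|$ and $|\Re w_j|$. Then
\begin{equation}\label{master}
\big|\partial^\alpha(DGe^\Phi)\big|\le C_\alpha\exp\Big(-cN^{5/3}+CNL^{7/6}+\tfrac12\|y\|^2\Big)\,|e^\Phi| .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\sigma',\tau',s')$ range over the complex polydisc of radius $\delta\Sigma^{-4}$ around $(\sigma,\tau,s)$, with $\delta$ a small absolute constant. There $\Phi$ changes by $O(1)$, $|w_j-\tau'|\ge\frac14$, and $\Re(\sigma'(w_j-\tau'))\ge-\frac12$.

The cotangent factors are bounded on the polydisc. Indeed, let $u=z_i-w_i$ and let $k$ be the integer nearest to $\sigma'u$. The factor is at most $C|\sigma'|(1+|\sigma'u-k|^{-1})$. If $k=0$, this is bounded because $|u|\ge1$. Otherwise $|\sigma'|\ge1/(2|u|)\ge1/(2\Sigma)$, so that $\sigma\ge|\sigma'|/2$ and $|\sigma'u-k|\ge\sigma-\delta\Sigma^{-3}\ge\sigma/2$.

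By \eqref{Gammabound}, $|G|\le e^{C\Sigma\ln(2+\Sigma)}$ on the polydisc. By Cauchy's estimates, $\partial^\alpha$ costs a factor $C_\alpha\Sigma^{4|\alpha|}\le C_\alpha e^{\Sigma}$. Now apply Lemma~\ref{LemDet}.
\end{proof}

\begin{proposition}\label{PropSmooth}
The function $q$ extends smoothly to $[0,\frac18]\times\R^2$. There is a constant $C_*$, independent of $\alpha$, such that for $\tau\le0$ and $s\le\tau^2/4$,
\begin{equation}\label{crude}
|\partial^\alpha q|\le C_\alpha\exp\big(-|\tau|^3/13+C_*s_-^{5/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau\le1$. On the contours \eqref{basecontours}, Lemma~\ref{LemIntegrand} applies with $L=3+|\tau|$. Since $-4N\le\Re P\le2$, we have $|e^\Phi|\le C^N\exp(-\|y\|^2+2s_++4Ns_-)$. Using $\sum_Ne^{-cN^{5/3}+AN}\le Ce^{CA^{5/2}}$ for $A\ge0$, we find
\[
\sum_n|\partial^\alpha J_n|\le C_\alpha\exp\big(2s_++C|\tau|^{35/12}+Cs_-^{5/2}\big),
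\]
and the convergence is locally uniform. This proves smoothness for $\tau\le1$, and evenness in $\tau$ gives it everywhere. If $\tau\le0$ and $s\le\tau^2/4$, then $\varphi(\tau)+2s_+\le-|\tau|^3/12+\tau^2/2$. Derivatives of $e^{\varphi(\tau)}$ only add polynomial factors, and $35/12<3$. This proves \eqref{crude}.
\end{proof}

\subsection{The lower tail}

We first make Theorem~\ref{InputTail} uniform in $\tau$.

\begin{lemma}\label{LemTail}
For all $T\ge2$, $\tau\le0$ and $x\ge0$, we have $\int_{-\infty}^{-x}q(\sigma,\tau,s)\,\dd s\le Ce^{-cx^{5/2}}$.
\end{lemma}

\begin{proof}
Write $W_{\tau,\tau'}=\sigma h_{\sigma\tau,\sigma\tau'}(T,0)$. We have to bound $\PP(W_{\tau,\tau}\le-x)$.

Suppose first that $|\tau|^3\le c_0x^{5/2}$. Comparing initial data gives a coupling in which $W_{\tau,\tau}\ge W_{\tau,0}$ and $W_{0,\tau}\ge W_{0,0}$. The function $s\mapsto e^{\tau s}\mathbf 1_{s\le-x}$ is nonincreasing, so Corollary~\ref{CorSwap} yields
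\begin{align*}
\PP(W_{\tau,\tau}\le-x)\le\PP(W_{\tau,0}\le-x)&=e^{|\tau|^3/3}\,\EE\big[e^{\tau W_{0,\tau}};W_{0,\tau}\le-x\big]\\
&\le e^{|\tau|^3/3}\,\EE\big[e^{\tau W_{0,0}};W_{0,0}\le-x\big].
\end{align*}
By Theorem~\ref{InputTail} and $|\tau|\le c_0^{1/3}x^{5/6}$, the last expectation is at most
\[
C\sum_{k\ge0}e^{|\tau|(x+k+1)-c_0(x+k)^{5/2}}\le Ce^{-\frac23c_0x^{5/2}} .
\]
This gives the claim with $c=c_0/3$.

Now suppose that $|\tau|^3>c_0x^{5/2}$, and realize $\chi$ with $b=0$ and $X=2\tau/\sigma^2$. By stationarity, $\chi-W_{0,0}$ is a centered Gaussian variable of variance $2|\tau|$. Therefore
\[
\PP(\chi+\tau^2\le-x)\le\PP(W_{0,0}\le-x)+\PP(\chi-W_{0,0}\le-\tau^2)\le Ce^{-c_0x^{5/2}}+e^{-|\tau|^3/4},
\]
which suffices.
\end{proof}

The growth in \eqref{crude} and the decay in Lemma~\ref{LemTail} have the same exponent $5/2$. The decay prevails because $C_*$ does not depend on the number of derivatives.

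\begin{proposition}\label{PropLower}
For $0\le\sigma\le\frac18$, $\tau\le0$ and $s\le\tau^2/4$, we have $|\partial^\alpha q|\le C_\alpha e^{-c(|\tau|^3+s_-^{5/2})}$.
\end{proposition}

\begin{proof}
For $s\ge0$ this is \eqref{crude}. For $s<0$, consider the box $Q=[0,\frac18]\times[\tau-1,\tau]\times[s-1,s]$. Since $q\ge0$, Lemma~\ref{LemTail} and \eqref{crude} give
\[
\|q\|_{L^1(Q)}\le Ce^{-c_1|s|^{5/2}},\qquad\|q\|_{C^m(Q)}\le C_me^{-|\tau|^3/13+c_2|s|^{5/2}},
\]
with $c_1,c_2>0$ independent of $m$. Fix $\theta\in(0,1)$ such that $\theta c_2<(1-\theta)c_1$. Choose $m$ with $(|\alpha|+3)/(m+3)\le\theta$. The Gagliardo--Nirenberg inequality on a box of fixed size gives $\|\partial^\alpha q\|_{L^\infty(Q)}\le C_\alpha\|q\|_{L^1(Q)}^{1-\theta}\|q\|_{C^m(Q)}^\theta$, and the claim follows.
\end{proof}

\subsection{The upper tail}

Let $\ell=\min(\sqrt s,1/\sigma)$, so that $s\ell=\omega_\sigma(s)$.

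\begin{proposition}\label{PropUpper}
There are $\sigma_0\in(0,\frac18]$ and $s_0>0$ with the following property. At each point with $0\le\sigma\le\sigma_0$, $\tau\le0$ and $s\ge\max(s_0,\tau^2/4)$, there is $\epsilon\in\{0,1\}$, equal to $1$ if $\tau=0$, such that for every $\alpha$,
\begin{equation}\label{upper}
\Big|\partial^\alpha\Big[q-\big(e^{\varphi(\tau)}+\epsilon e^{-\varphi(\tau)}\big)\Ai(s)\Big]\Big|\le C_\alpha\,e^{\varphi(\tau)}\Ai(s)\,e^{-s\ell/20}.
\end{equation}
Here $\epsilon$ is held constant when differentiating. Moreover, $q\ge\frac12e^{\varphi(\tau)}\Ai(s)$ in this region.
\end{proposition}

\begin{proof}
By the choice of $\sigma_0$ and $s_0$ we may assume that $\ell$ exceeds any given absolute constant, and in particular that $\ell\ge32$. The contours below are chosen for the given point $(\sigma,\tau,s)$. The resulting identities hold with the same contours at nearby points, so they can be differentiated.

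\smallskip\noindent\emph{Step 1: separating the pole at $\tau$.}
Choose $a\in\{\ell/8,\ell/4\}$ with $|a+\tau|\ge2$. Move the $z$ contours to $a+\I\R$, and then the $w$ contours to $\cL=-a+\I\R$. Since $2a\sigma\le\frac12$ and $\tau\le0$, the only pole that can be crossed is the double pole at $w_j=\tau$. Set $\epsilon=1$ if it is crossed, that is, if $\tau>-a$, and $\epsilon=0$ otherwise. Each $w_j$ now runs over $\cL$ or, when $\epsilon=1$, over the unit circle $\cO$ around $\tau$. This splits $J_n$ into at most $2^N$ parts.

Consider the part of $J_1$ with $w_0,w_1\in\cO$. Undoing \eqref{cotform}, its integrand is
\[
\frac12\,\frac{(w_0-w_1)^2}{(w_0-\tau)^2(w_1-\tau)^2}\,H(w_0,w_1),
\]
where $H$ is analytic inside the circles. With $v=\sigma(z_1-\tau)$,
\[
H(\tau,\tau)=\frac{e^{\varphi(z_1)-2\varphi(\tau)}}{\rho(v)^2\Gamma(v)^2\Gamma(-v)^2}=e^{\varphi(z_1)-2\varphi(\tau)} .
\]
The double residue is $-H(\tau,\tau)$, so this part contributes $e^{-\varphi(\tau)}\Ai(s)$ to $q$. Together with $J_0$, it accounts for the explicit terms in \eqref{upper}. We now estimate each of the other parts.

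\smallskip\noindent\emph{Step 2: bringing one variable to a saddle point.}
Choose $\Lambda\in[\sqrt s-10,\sqrt s]$ such that $\Lambda+a$ and $\Lambda-\tau$ are at distance at least $2$ from $\sigma^{-1}\Z$. This is possible because each condition excludes a set of length at most $4$.

Move $z_1$ to $\Lambda+\I\R$. The poles crossed are those of its cotangent factor, at $z_1=w_1+k_1/\sigma$, and that factor has residue $1$. By the choice of $\Lambda$, the set of integers $k_1\ge1$ which occur depends only on whether $w_1$ runs over $\cL$ or $\cO$. We leave the integral over $\Lambda+\I\R$ as it is. In each residue term we move $z_2$ in the same way, and so on. This produces terms of two types.
\begin{itemize}
\item[(A)] For some $i$, the variables $z_1,\dots,z_{i-1}$ are at poles, $z_i\in\Lambda+\I\R$, and the later variables are on $a+\I\R$.
\item[(B)] $z_i=w_i+k_i/\sigma$ for all $i$.
\end{itemize}
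In a term of type (B) we have $P=w_0-k/\sigma$ with $k=\sum_ik_i$. Hence
\begin{equation}\label{polynomial}
\frac{\Gamma(\sigma(w_0-\tau))^2}{\Gamma(\sigma(P-\tau))^2}=\prod_{l=1}^k\big(\sigma(w_0-\tau)-l\big)^2,
\end{equation}
and the integrand has no singularity in $\Re w_0\le1$. If $w_0\in\cO$, the term vanishes. Otherwise we move $w_0$ to $-\sqrt s+\I\R$.

\smallskip\noindent\emph{Step 3: the non-exponential factors.}
Take $L=2\sqrt s$. In every term $a\le\Re z_i\le\sqrt s$ and $\Re w_j\le1$. Also $k_i/\sigma\le L$, so $J_n$ gives rise to at most $2^NN(1+L)^n\le e^{CNs}$ terms.

The bound \eqref{master} holds for each term, by the proof of Lemma~\ref{LemIntegrand}. The conditions \eqref{regular} are met by all factors of $G$ that are still present, and only two points are new. First, the polynomial \eqref{polynomial} is at most $e^{C\Sigma\ln(2+\Sigma)}$, because $k\le\Sigma$. Second, a variable $z_i=w_i+k_i/\sigma$ depends on $\sigma$. On the polydisc it moves by $O(\delta\Sigma^{-2})$, because $k_i/\sigma^2\le L^2$. It therefore stays at distance at least $1$ from the $w_j$, and $\varphi(z_i)$ changes by $O(1)$.

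\smallskip\noindent\emph{Step 4: the exponential factors.}
For real $u,t$ we have $\Re\varphi(u+\I t)=\varphi(u)-ut^2$. The function $\varphi$ is odd, and $\varphi(u)\le-\frac23su$ for $0\le u\le\sqrt s$. Thus a variable with imaginary part $t$ contributes to $|e^\Phi|$ at most $e^{-t^2}$ times
\[
\begin{cases}
e^{-\frac23s^{3/2}+100\sqrt s}&\text{if it was moved to }\Lambda+\I\R\text{ or to }-\sqrt s+\I\R,\\
e^{s+2}&\text{if it lies on }\cO,\\
e^{-\frac23sa}\le e^{-s\ell/12}&\text{otherwise.}
\end{cases}
\]
Each term has one variable of the first kind. It has at least $\max(1,n-1)\ge N/3$ variables of the third kind. Indeed, type (B) has $n$ such variables $z_i$ and type (A) has $n-1$. In type (A) with $n=1$, one of $w_0,w_1$ lies on $\cL$, by Step 1.

Integrating and summing, the derivative $\partial^\alpha$ of the total of these terms is at most
\[
C_\alpha e^{-\frac23s^{3/2}}\sum_{N\ge2}e^{-Ns\ell/36+CNs}\le C_\alpha e^{-\frac23s^{3/2}-s\ell/19}
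\]
once $\ell$ is large. Multiply by $e^{\varphi(\tau)}$, whose derivatives add factors polynomial in $s$, and use $\Ai(s)\ge cs^{-1/4}e^{-\frac23s^{3/2}}$. This proves \eqref{upper}. The lower bound on $q$ follows from the case $\alpha=0$ after increasing $s_0$.
\end{proof}

\section{Large time asymptotics -- Proof of Theorems~\ref{ThmExpansion}, \ref{ThmRate} and~\ref{ThmTwoPoint}}\label{SectAsymptotics}

Let $T_0=2/\sigma_0^3$. By evenness, it is enough to consider $\tau\le0$.

\subsection{Existence of the expansion}

Let $\lambda=|r|+\tau^2$. We claim that, for $0\le\sigma\le\sigma_0$,
\begin{equation}\label{allderivs}
|\partial^\alpha\partial_\sigma q|\le C_\alpha e^{-c\,\omega_\sigma(\lambda)} .
\end{equation}
If $s\le\tau^2/4$, then $\lambda\le s_-+2\tau^2$ and Proposition~\ref{PropLower} applies. If $s\ge\max(s_0,\tau^2/4)$, then $\lambda\le8s$ and $\varphi(\tau)\le\frac23s^{3/2}$. In this case the claim follows from \eqref{upper}, because the explicit terms there do not depend on $\sigma$. The remaining set is bounded, and Proposition~\ref{PropSmooth} covers it.

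Passing from the coordinates $(\tau,s)$ to $(\tau,r)$ adds factors polynomial in $\tau$, which are absorbed by halving $c$. Define $p_k=\frac1{k!}\partial_\sigma^kp\,|_{\sigma=0}$. Since $\omega_\sigma$ is nonincreasing in $\sigma$, Taylor's theorem and \eqref{allderivs} give \eqref{expansion}. In particular $p(\sigma,\tau,\cdot)\to p_0(\tau,\cdot)$ in $L^1$, and Theorem~\ref{InputLimit} identifies $p_0=\partial_rF_\tau$.

\subsection{The coefficients}

Let $u_j=w_j-\tau$, $v_i=z_i-\tau$ and $P_k=\sum_{j=0}^nu_j^k-\sum_{i=1}^nv_i^k$. Then $P_0=1$, $P_1=P-\tau$, and
\[
\varphi(\tau)+\Phi=rP_1-\tau P_2-P_3/3 .
\]
Undoing \eqref{cotform}, formula \eqref{qseries} becomes $p=\langle M_\sigma\rangle$, where
\begin{equation}\label{bracket}
\langle M\rangle=\sum_{n\ge0}\frac{(-1)^n}{n!\,(n+1)!}\int\dd u\int\dd v\;M\,e^{rP_1-\tau P_2-P_3/3}\,P_1^2\,D^2\,\frac{\prod_iv_i^2}{\prod_ju_j^2}
\end{equation}
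and, with $\mathsf t(u)=\sin(\pi\sigma u)/(\pi\sigma u)$,
\[
M_\sigma=\frac{\prod_j\Gamma(1+\sigma u_j)^2}{\Gamma(1+\sigma P_1)^2\prod_i\Gamma(1+\sigma v_i)^2}\cdot
\frac{\prod_{i<j}\mathsf t(v_i-v_j)\prod_{i<j}\mathsf t(u_i-u_j)}{\prod_{i,j}\mathsf t(v_i-u_j)} .
\]
By the proof of Proposition~\ref{PropSmooth}, we may differentiate at $\sigma=0$ under the sum and the integrals. With $\gamma_{\rm E}$ denoting Euler's constant, the Taylor series
\[
\ln\Gamma(1+u)=-\gamma_{\rm E}u+\sum_{k\ge2}\frac{\zeta(k)}k(-u)^k,\qquad\ln\mathsf t(u)=-\sum_{k\ge2\text{ even}}\frac{2\zeta(k)}k(\sigma u)^k
\]
give
\[
\ln M_\sigma=\sum_{k\ge2}\frac{2\zeta(k)}k(-\sigma)^k(P_k-P_1^k)-\sum_{k\ge2\text{ even}}\frac{\zeta(k)}k\sigma^k\sum_{j=0}^k(-1)^j\binom kjP_jP_{k-j} .
\]
There is no linear term. At order $\sigma^2$ the Gamma functions contribute $\zeta(2)(P_2-P_1^2)$, and the sines contribute exactly the opposite. This cancellation is responsible for the rate $1/T$. The next two orders give
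\begin{equation}\label{Mexpansion}
M_\sigma=1+\frac{2\zeta(3)}3\sigma^3(P_1^3-P_3)+\frac{\zeta(4)}2\sigma^4\big(4P_1P_3-3P_2^2-P_1^4\big)+O(\sigma^5).
\end{equation}

In \eqref{bracket} the contours for $u$ and $v$ can be kept fixed under small changes of $\tau$. Inserting $P_1$ or $P_2$ therefore amounts to applying $\partial_r$ or $-\partial_\tau$. To treat $P_3$, apply $\sum_j\partial_{u_j}u_j+\sum_i\partial_{v_i}v_i$ to the integrand of $\langle1\rangle$. The result integrates to zero. There are $2n+1$ variables and the rational factor is homogeneous of degree $-2n$, so
\[
\langle1+rP_1-2\tau P_2-P_3\rangle=0,\qquad\text{that is,}\qquad\langle P_3\rangle=\mathcal Ep_0 .
\]
Now \eqref{Mexpansion} gives $p_1=p_2=0$ and \eqref{p3p4}. This proves Theorem~\ref{ThmExpansion}.\qed

\smallskip
Integrating \eqref{expansion} with $m=4$ over $(-\infty,r]$ and using $\sigma^3=2/T$ gives the expansion stated in Theorem~\ref{ThmIntro}.

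\subsection{The rate and its optimality}

\begin{lemma}\label{LemNonzero}
For fixed $\tau$ and $s=r+\tau^2\to\infty$, we have $p_3(\tau,r)\sim4\zeta(3)s^{5/2}\Ai(s)^2$.
\end{lemma}

\begin{proof}
In $\langle P_1^3-P_3\rangle$, move each $z_i$ to $\sqrt s+\I\R$, and each $w_j$ to the union of $-\sqrt s+\I\R$ and the unit circle $\cO$ around $\tau$. Parts with three or more variables on $\cO$ vanish. Indeed, each monomial in the squared Vandermonde determinant of three variables $u_j$ has degree at least $2$ in one of them, and this removes its pole.

In the remaining parts with $n\ge2$, at least $2n-1\ge N$ variables lie on the vertical lines. As in Step 4 above, these parts add up to $O(e^{-2s^{3/2}+Cs})$. The same bound holds for the part with $n=1$ and no variable on $\cO$. The term $n=0$ is zero.

For $n=1$ we have $P_1^3-P_3=3(u_0+u_1)(u_0-v_1)(u_1-v_1)$. The factor $u_0+u_1$ makes the part with two variables on $\cO$ vanish. The two parts with one variable on $\cO$ are equal. Taking the residue at the double pole, their sum is
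\[
-3\int_{-\sqrt s+\I\R}\!\dd w\int_{\sqrt s+\I\R}\!\dd z\,\big[r\,uv(v-u)-u^2-v^2\big]e^{\varphi(z)-\varphi(w)},\qquad u=w-\tau,\quad v=z-\tau .
\]
Finally, $\int w^ke^{-\varphi(w)}\dd w=\int(-z)^ke^{\varphi(z)}\dd z=\Ai^{(k)}(s)\sim(-\sqrt s)^k\Ai(s)$. The last display is therefore asymptotic to $6s^{5/2}\Ai(s)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRate}]
We have $d_{\rm TV}(\chi,F_\tau)=\frac12\int|p-p_0|\,\dd r$. So \eqref{expansion} with $m=3$ gives the first bound in \eqref{rate}, and $m=4$ gives the limit of $T\,d_{\rm TV}$. This limit is positive by Lemma~\ref{LemNonzero}. Likewise,
\[
T\big(\PP(\chi>r)-1+F_\tau(r)\big)\to2\int_r^\infty p_3(\tau,r')\,\dd r',
\]
which is positive for large $r$. Hence the second quantity in \eqref{rate} is also at least of order $1/T$.

For its upper bound, let $s_1=\max(s_0,\tau^2/4)$. If $s\ge s_1$, then $p_1=p_2=0$, Taylor's theorem and Proposition~\ref{PropUpper} give
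\[
|q(\sigma,\tau,s)-q(0,\tau,s)|\le C\sigma^3e^{\varphi(\tau)}\Ai(s)\le2C\sigma^3q(0,\tau,s).
\]
Integrating proves the bound when $r+\tau^2\ge s_1$. For smaller $r$ it follows from the total variation bound, provided $\int_{s_1}^\infty q(0,\tau,s)\,\dd s$ is bounded below uniformly in $\tau\le0$. This integral tends to $1$ as $\tau\to-\infty$, by Proposition~\ref{PropLower}. On bounded sets of $\tau$ it is bounded below because $q\ge\frac12e^{\varphi(\tau)}\Ai(s)$.

Finally, \eqref{upper} with $\tau=0$ gives
\[
\PP(\chi>r)\sim2\int_r^\infty\Ai(s)\,\dd s\sim(\pi r^{3/2})^{-1/2}e^{-\frac23r^{3/2}}\qquad(r\to\infty),
\]
uniformly in $T\ge T_0$. Taking $r=\sigma yT$, so that $r^{3/2}=\sqrt2\,y^{3/2}T$, yields \eqref{LDP}.
\end{proof}

\subsection{The two-point function}

\begin{proof}[Proof of Theorem~\ref{ThmTwoPoint}]
By Propositions~\ref{PropLower} and~\ref{PropUpper}, all derivatives of $p$ decay faster than any power of $|r|$, locally uniformly in $\tau$. Hence the moments of $\chi$ are smooth in $\tau$, and we may integrate by parts in $r$.

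By stationarity, $\EE\chi$ does not depend on $\tau$. By \eqref{expansion}, the same holds for the mean of $F_\tau$, which is therefore zero. Letting $|\tau|\to\infty$ in \eqref{expansion} then shows that $\EE\chi=0$ for $T\ge T_0$. Thus
\[
\sigma^2\Var\cH(T,X)=\int r^2p\,\dd r,\qquad g=\int r^2p_0\,\dd r .
\]
Integration by parts gives $\int r^2\mathcal Ep_0\,\dd r=2\tau g'-2g$ and $\int r\,\mathcal Ep_0\,\dd r=0$. By \eqref{p3p4},
\[
\int r^2p_3\,\dd r=\tfrac43\zeta(3)(g-\tau g'),\qquad\int r^2p_4\,\dd r=-\tfrac32\zeta(4)g'' .
\]
Since $\omega_\sigma(|r|+\tau^2)\ge\omega_\sigma(|r|)+\omega_\sigma(\tau^2)$, integrating \eqref{expansion} against $r^2$, with $m=5$ or $m=3$, gives the statements about the variance. By the same bound, these may be differentiated twice in $\tau$. The statements about $\cS$ follow, because $2\sigma^{-2}\cS=\frac14\partial_\tau^2\int r^2p\,\dd r$ by \eqref{defS}, and $(g-\tau g')''=-(\tau g'')'$.
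\end{proof}

\appendix

\section{A bound on Cauchy determinants}

Recall $D$ from \eqref{defD} and the notation \eqref{defSigma}.

\begin{lemma}\label{LemDet}
Let $A\ge1$ and $\eta>0$. Suppose that $|z_i-w_j|\ge1/A$ for all $i,j$, and that $w_0,\dots,w_n$ lie in three vertical strips of width $A$. Then, for every $L\ge1$,
\[
|D(z;w)|\,e^{A\Sigma\ln(2+\Sigma)}\le C\exp\big(-cN^{5/3}+CNL^{7/6}+\eta\|y\|^2\big),
\]
where $c,C$ depend only on $A$ and $\eta$.
\end{lemma}

\begin{proof}
Cut the strips into cells $Q_1,Q_2,\dots$ of diameter at most $1/(2A)$, numbered so that $k\le C(1+|\Im w|)$ on $Q_k$. Let $m_k$ be the number of the $w_j$ in $Q_k$. Then $\sum_kk^2m_k\le C(N+\|y\|^2)$.

Let $w'_1,\dots,w'_m$ be the points of one cell. Column operations replace the column of $w'_l$ by $\prod_{j<l}(w'_l-w'_j)$ times the divided difference of the columns at $w'_1,\dots,w'_l$. The divided difference of $1/(z-w)$ is $\prod_{j\le l}(z-w'_j)^{-1}$, and that of a constant vanishes for $l>1$. The new entries are therefore at most $A2^{-(l-1)}$ in modulus. Hence
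\[
|D|\le N!\,A^N2^{-\sum_km_k(m_k-1)/2}\le N!\,C^N\exp\Big(-c\sum_k(m_k^2+k^2m_k)+\frac\eta2\|y\|^2\Big).
\]
If at least half of the points lie in cells with $k\le N^{1/3}$, then $\sum m_k^2\ge N^{5/3}/4$. Otherwise $\sum k^2m_k\ge N^{5/3}/2$. So $|D|\le C\exp(-cN^{5/3}+\frac\eta2\|y\|^2)$.

By \eqref{SigmaTheta} and Young's inequality $N^{1/20}L^{21/20}\le N^{1/2}+L^{7/6}$,
\[
\Sigma\ln(2+\Sigma)\le C\Sigma^{21/20}\le C\big(NL^{7/6}+N^{3/2}+\Theta^{21/25}\big).
\]
The last two terms are $o(\Theta)$ as $\Theta\to\infty$, and the lemma follows.
\end{proof}

\section{Termwise Laplace inversion}

\begin{lemma}\label{LemLaplace}
Let $\fm$ be a complex measure on $\CC$ with $\int e^{A|u|^{6/5}}|\fm|(\dd u)<\infty$ for every $A$. Let $\mu$ be a positive measure on $(0,\infty)$ such that $\int e^{-St}\mu(\dd t)=\int S^{-u}\fm(\dd u)$ for all $S>0$. Then $\mu$ has the density $\int t^{u-1}\fm(\dd u)/\Gamma(u)$.
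\end{lemma}

\begin{proof}
On $\CC\setminus(-\infty,0]$ we have $|S^{-u}|\le\exp(|u|^{6/5}+|\ln S|^6)$. So $\Psi(S)=\int S^{-u}\fm(\dd u)$ is analytic there, and
\begin{equation}\label{growth}
\int|S^{-u}|\,|\fm|(\dd u)\le Ce^{|\ln S|^6}.
\end{equation}
For $\Re S>0$, $\Psi$ is the Laplace transform of $\mu$, so it is bounded on $1+\I\R$. By Fubini's theorem, for $t>0$,
\[
\int(t-t')_+\,\mu(\dd t')=\int_{1+\I\R}e^{St}\Psi(S)\frac{\dd S}{S^2} .
\]
By \eqref{growth}, $e^{St}\Psi(S)$ is also bounded on the rays $1+e^{\pm3\pi\I/4}\R_+$. It grows at most exponentially in the two sectors of opening $\pi/4$ between these rays and $1+\I\R$. By the Phragm\'en--Lindel\"of principle it is bounded in these sectors, so the contour can be moved to the rays. There \eqref{growth} allows us to exchange the integrals, and Hankel's formula gives
\[
\int(t-t')_+\,\mu(\dd t')=\int\frac{t^{u+1}}{\Gamma(u+2)}\,\fm(\dd u).
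\]
Differentiating twice, which \eqref{Gammabound} justifies, proves the lemma.
\end{proof}

\end{document}
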